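\documentclass[a4paper,12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=red,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prob}[thm]{Problem}

\def\Z{\mathbb{Z}}
\def\R{\mathbb{R}}
\def\wdim{\text{\rm Widim}}
\def\mdim{\text{\rm mdim}}
\def\mloc{\text{\rm mdim}_{\rm loc}}
\numberwithin{equation}{section}

\title{Mean dimension is not local}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct a minimal dynamical system of infinite mean dimension and zero local mean dimension, which answers a question of Matsuo and Tsukamoto. At each fixed scale, the width dimension of its Bowen balls stays bounded in time. We also show that a bound independent of the scale forces zero mean dimension.
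\end{abstract}

\maketitle

\section{Introduction}

By a dynamical system $(X,T)$ we mean a homeomorphism $T$ of a compact metric space $(X,d)$. Its mean dimension $\mdim(X,T)$, defined by Gromov \cite{Gro99} and developed by Lindenstrauss and Weiss \cite{LW00}, is the dynamical version of covering dimension. Covering dimension is local: the dimension of a compact metric space is the supremum of the dimensions of its closed balls of any given radius. In dynamics the role of a ball is played by the {\it Bowen ball}
$$
B_\delta(x)=\{y\in X: d(T^nx,T^ny)\le \delta \text{ for all } n\in\Z\}.
$$
Bowen \cite{Bow72} showed that the entropy which is invisible at the scale $\delta$ is carried by these sets. Tsukamoto deduced that metric mean dimension is local. Write $S(A,\epsilon)$ for the exponential growth rate of the number of $(n,\epsilon)$-separated points in $A$.

\begin{thm}[\cite{Tsu22a}]\label{T thm}
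For every dynamical system and every $\delta>0$, the upper metric mean dimension satisfies
$$
\overline{\mdim}_{\rm M}(X,T,d)=\limsup_{\epsilon\to0}\frac{\sup_{x\in X}S(B_\delta(x),\epsilon)}{\log(1/\epsilon)}.
$$
\end{thm}

He, Zhang and Zhang \cite{HZZ26} recently extended this formula to amenable groups. The corresponding question for mean dimension itself is older. Matsuo and Tsukamoto \cite{MT11} wrote that they did not know whether mean dimension has a local description like that of covering dimension. They introduced the {\it local mean dimension} $\mloc(X,T)$, which measures the mean dimension of small Bowen balls (see Section \ref{sec:pre}) and is at most $\mdim(X,T)$. In terms of this invariant the question reads as follows.

\begin{prob}\label{prob}
Is $\mloc(X,T)=\mdim(X,T)$ for every dynamical system?
\end{prob}

Equality holds for the shift on $([0,1]^D)^\Z$. It also holds for the action of $\mathbb C$ on the space of Brody curves, by \cite{MT15,Tsu18}. We show that in general it fails as badly as possible. Below, $\wdim_\epsilon$ is the width dimension and $d_n$ is the Bowen metric of length $n$.

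\begin{thm}\label{main thm}
There are a minimal dynamical system $(X,T)$ with $\mdim(X,T)=\infty$ and a number $\delta>0$ such that
\begin{equation}\label{eq:bounded}
\sup_{x\in X}\,\sup_{n\ge1}\,\wdim_\epsilon(B_\delta(x),d_n)<\infty\quad\text{for every }\epsilon>0.
\end{equation}
In particular $\mloc(X,T)=0$. Moreover, for every integer $D\ge1$ and every $\eta>0$, the product of the shift on $([0,1]^D)^\Z$ with a suitable odometer has a minimal subsystem which satisfies \eqref{eq:bounded} and has mean dimension larger than $D-\eta$.
\end{thm}

The vanishing of $\mloc$ only asks the widths in \eqref{eq:bounded} to be $o(n)$. Here they are bounded in $n$, so mean dimension cannot be recovered from their growth on a slower scale either. Matsuo and Tsukamoto worked with continuous time, and the answer is the same there.

\begin{cor}\label{main cor}
There is a minimal flow of infinite mean dimension and zero local mean dimension.
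\end{cor}

\begin{proof}
Let $Y$ be the suspension of the system in Theorem \ref{main thm}, with a metric $d^Y$, and let $\Phi:X\times\R\to Y$ be the quotient map, so that $\Phi(Tx,s)=\Phi(x,s+1)$. The flow is minimal. Its mean dimension is at least $\mdim(X,T)$, because $\Phi(\cdot,0)$ embeds $(X,T)$ into the time-one map.

Choose $\delta'>0$ such that $d^Y(y,\Phi(x,0))\le\delta'$ implies $y=\Phi(x',s)$ with $|s|\le1/4$ and $d(x,x')\le\delta$. Applying this at all integer times, we see that the $\delta'$-Bowen ball of the flow around $\Phi(x,0)$ lies in $\Phi(B_\delta(x)\times[-1/4,1/4])$. The map $\Phi$ is injective on $X\times[-1/4,1/4]$ and uniformly continuous on $X\times[-1,2]$. Hence for each $\epsilon$ there is $\epsilon'$ such that the $\epsilon$-width of this ball, over any bounded time interval, is at most $1+\sup_{z,n}\wdim_{\epsilon'}(B_\delta(z),d_n)$. Every other $\delta'$-Bowen ball is a translate of one of these.
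\end{proof}

The bound in \eqref{eq:bounded} depends on $\epsilon$. A bound independent of $\epsilon$ means that the Bowen balls have bounded covering dimension. When they are points, Ma\~n\'e \cite{Man79} proved that $X$ is finite-dimensional, and Kato \cite{Kat93} extended this to zero-dimensional Bowen balls. Our second result treats an arbitrary bound and shows that Theorem \ref{main thm} is sharp.

\begin{thm}\label{second thm}
If $\sup_{x\in X}\dim B_\delta(x)<\infty$ for some $\delta>0$, then $\mdim(X,T)=0$.
\end{thm}

The idea behind Theorem \ref{main thm} comes from Shi \cite{Shi24}. He proved that a system with the marker property has factors of arbitrarily small mean dimension whose fibres all have mean dimension zero, extending an example of Tsukamoto \cite{Tsu22b}. (If the fibres are measured by conditional metric mean dimension, no such collapse occurs \cite{HOST26}.) His tool is a lemma of Gromov \cite{Gro88}: a few real parameters suffice to select a low-dimensional skeleton onto which a fibre can be pushed. These parameters are written on a sparse part of each tile of a dynamical tiling, at a cost which is summable over the scales.

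A Bowen ball is much larger than a fibre. It fixes the parameters only up to an error $\delta$, the same for all scales, and the parameters themselves contribute to its width. We therefore let the skeleton be selected by a rounding of the sequence, and we compress the parameters together with all other coordinates. A self-referential use of Gromov's lemma of this kind is due to Balitskiy and Berdnikov \cite{BB21}. They built, for one given scale, manifolds of large Urysohn width whose unit balls are close to graphs. We have to handle all scales and tiles of all lengths at once. The point is that one sparse set of coordinates can serve all of them, and we prove this by combining Lebesgue's covering theorem with Hall's marriage theorem.

\subsection*{Organization of the paper}
Section \ref{sec:pre} contains the definitions. Section \ref{sec:tiling} introduces the tilings and the form of Gromov's lemma that we use, and Section \ref{sec:cover} gives the covering lemma. Theorem \ref{main thm} is proved in Section \ref{sec:lowering} and Theorem \ref{second thm} in Section \ref{sec:finite}. Section \ref{sec:remark} lists two questions.

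\section{Preliminary}\label{sec:pre}

\subsection{Mean dimension}
Let $(X,d)$ be a compact metric space and $A\subset X$ a nonempty closed set. A continuous map on $A$ is an {\it $\epsilon$-embedding} if all its fibres have diameter less than $\epsilon$. The {\it width dimension} $\wdim_\epsilon(A,d)$ is the least dimension of a finite simplicial complex which receives an $\epsilon$-embedding from $A$. For a dynamical system put $d_n(x,y)=\max_{0\le t<n}d(T^tx,T^ty)$ and
$$
\mdim(X,T)=\lim_{\epsilon\to0}\lim_{n\to\infty}\frac{\wdim_\epsilon(X,d_n)}{n}.
$$
We use the following standard facts; see \cite{Coo15} for background.
\begin{itemize}
\item[(W1)] $\wdim_\epsilon(A,d)\le q$ if and only if $A$ is covered by finitely many open subsets of $X$ of diameter less than $\epsilon$, with no point of $X$ in more than $q+1$ of them. (To pass from relatively open sets to open sets, shrink to a closed cover of $A$ and thicken it slightly.)
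\item[(W2)] The sequence $\wdim_\epsilon(X,d_n)$ is subadditive, so the inner limit above is an infimum.
\item[(W3)] $\dim A=\sup_{\epsilon>0}\wdim_\epsilon(A,d)$.
\end{itemize}

A system has the {\it small boundary property} if it has a basis of open sets whose boundaries are null for every invariant probability measure.

\begin{prop}[\cite{LW00}, Theorem 5.4]\label{prop:sbp}
A dynamical system with the small boundary property has mean dimension zero.
\end{prop}

\subsection{Local mean dimension}
Following \cite{MT11}, we set
$$
\mloc(X,T)=\sup_{x\in X}\lim_{\delta\to0}\lim_{\epsilon\to0}\lim_{n\to\infty}\frac{\sup_{a\in\Z}\wdim_\epsilon(B_\delta(T^ax),d_n)}{n}.
$$
The supremum over $a$ lets the time window sit anywhere along the orbit, since $T^aB_\delta(x)=B_\delta(T^ax)$. Clearly \eqref{eq:bounded} implies $\mloc(X,T)=0$. By uniform continuity, neither $\mloc$ nor the existence of $\delta$ satisfying \eqref{eq:bounded} depends on the metric. For flows, all the definitions are made with real times in place of integer times.

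\section{Tilings and gratings}\label{sec:tiling}

Let $\ell_0<\ell_1<\cdots$ be positive integers, each dividing the next. The associated {\it odometer} is the group $\Omega=\varprojlim\Z/\ell_i\Z$ with the map $\omega\mapsto\omega+1$. We give it the invariant metric $\rho_\Omega(\omega,\omega')=2^{-\min\{i:\,\omega_i\ne\omega_i'\}}$. The {\it tiles of level $i$} of $\omega$ are the integer intervals
$$
[a,a+\ell_i)\quad\text{with}\quad a+\omega_i\equiv0 \pmod{\ell_i}.
$$
They partition $\Z$ and refine the tiles of level $i+1$. The tiles of $\omega+1$ are those of $\omega$ translated by $-1$.

An {\it $N$-grating} is a union $\Theta\subset[0,1]$ of $N$ nonempty open intervals, the $j$-th of which has its closure in $(\frac{j-1}N,\frac jN)$. The set $[0,1]\setminus\Theta$ consists of $N+1$ closed intervals of length less than $2/N$. For each $N$ there are infinitely many pairwise disjoint $N$-gratings, for instance
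$$
\Big\{\frac{j+t}{N}: 0\le j<N,\ 2^{-\alpha-1}<t<2^{-\alpha}\Big\},\qquad \alpha=1,2,\dots.
$$

\begin{lem}\label{lem:grating}
Let $J$ be a finite set, let $q\ge0$ be an integer, and let $\Theta_a$ be an $N$-grating for each $a\in J$. Let $A$ be the set of $w\in[0,1]^J$ such that $w_a\in\Theta_a$ for at most $q$ indices $a$. Then
$$
\wdim_{2/N}(A,\|\cdot\|_\infty)\le q.
$$
\end{lem}

\begin{proof}
Let $s_a:[0,1]\to[0,N]$ be the continuous function which takes the values $0,1,\dots,N$ on the successive components of $[0,1]\setminus\Theta_a$ and is affine on each component of $\Theta_a$. Its fibres have diameter less than $2/N$. For $w\in A$, the vector $(s_a(w_a))_{a\in J}$ has at most $q$ non-integer entries. So it lies in the $q$-skeleton of the subdivision of $[0,N]^J$ into unit cubes.
\end{proof}

Given $m$ disjoint gratings, each point of $[0,1]^n$ has at most $n/m$ coordinates in one of them. Thus the cube is a union of $m$ sets of width dimension at most $n/m$. This is the cubical form of Gromov's lemma; compare \cite[Corollary 3.5]{Tsu22b} and \cite[Section 4]{Shi24}. The use of disjoint gratings goes back to Kolmogorov and Ostrand \cite{Ost65}.

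\section{Coverings of cubes}\label{sec:cover}

We say that $U\subset[0,1]^J$ is {\it short in the direction} $a\in J$ if it misses at least one of the faces $\{w_a=0\}$ and $\{w_a=1\}$. Lebesgue's theorem concerns covers by sets which are short in every direction. We need a version in which each set has its own list of short directions.

\begin{lem}\label{lem:key}
Let $J$ be a finite set and let $(U_\lambda)_{\lambda\in\Lambda}$ be a finite family of open subsets of $[0,1]^J$. Suppose that $U_\lambda$ is short in all directions of a set $J_\lambda\subset J$, and that
\begin{equation}\label{eq:hall}
|S|\le\Big|\bigcup_{\lambda\in S}J_\lambda\Big|\quad\text{whenever } S\subset\Lambda \text{ and } \bigcap_{\lambda\in S}U_\lambda\ne\emptyset.
\end{equation}
Then the family does not cover $[0,1]^J$.
\end{lem}

\begin{proof}
We look for vectors $v_\lambda\in\R^J$ with the following signs. If $a\notin J_\lambda$, then $v_{\lambda,a}=0$. If $a\in J_\lambda$, then $v_{\lambda,a}>0$ when $U_\lambda$ misses $\{w_a=0\}$, and $v_{\lambda,a}<0$ otherwise. The allowed entries $(v_{\lambda,a})_{a\in J_\lambda}$, $\lambda\in\Lambda$, range over an open orthant.

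Let $S$ be nonempty with $\bigcap_{\lambda\in S}U_\lambda\neq\emptyset$. Condition \eqref{eq:hall} applies to every subset of $S$, so Hall's marriage theorem gives distinct elements $a(\lambda)\in J_\lambda$, $\lambda\in S$. The determinant of $(v_{\lambda,a(\lambda')})_{\lambda,\lambda'\in S}$ is a nonzero polynomial in the allowed entries, since it contains the monomial $\prod_\lambda v_{\lambda,a(\lambda)}$. Choose a point of the orthant at which none of these finitely many polynomials vanishes. Then $(v_\lambda)_{\lambda\in S}$ is linearly independent for every such $S$.

Take continuous functions $\psi_\lambda\ge0$ on the cube with $\{\psi_\lambda>0\}=U_\lambda$, and put
$$
F(w)=\sum_{\lambda\in\Lambda}\psi_\lambda(w)v_\lambda.
$$
By the choice of signs, $F_a\le0$ on $\{w_a=0\}$ and $F_a\ge0$ on $\{w_a=1\}$ for all $a\in J$. The Poincar\'e--Miranda theorem \cite{Kul97} states that a continuous map $[0,1]^J\to\R^J$ with these boundary signs has a zero $w$. By linear independence, $w$ lies in no $U_\lambda$.
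\end{proof}

\section{Lowering local mean dimension}\label{sec:lowering}

Let $D\in\{1,2,\dots\}\cup\{\infty\}$ and $K=[0,1]^D$, with the metric
$$
\rho(a,b)=\sup_c2^{1-c}|a_c-b_c|.
$$
Here and below $c$ runs over the positive integers not exceeding $D$. The coordinates of a word or sequence $w$ over $K$ are written $w_{t,c}$. For an odometer $\Omega$, we equip $K^\Z\times\Omega$ with the map $T(x,\omega)=(\sigma x,\omega+1)$, where $(\sigma x)_t=x_{t+1}$, and with the metric
$$
d((x,\omega),(x',\omega'))=\max\Big\{\sup_{t\in\Z}2^{-|t|}\rho(x_t,x'_t),\ \rho_\Omega(\omega,\omega')\Big\}.
$$

\begin{prop}\label{main prop}
For every integer $p\ge2$ there are an odometer $\Omega$ and a nonempty closed invariant set $X\subset K^\Z\times\Omega$ such that
\begin{enumerate}
\item $(X,T)$ is minimal;
\item $\wdim_\epsilon(B_{1/3}(z),d_n)\le4pk2^k$ for all $z\in X$, $n,k\ge1$ and $\epsilon>2^{-k}$;
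\item $\mdim(X,T)\ge(1-1/p)(D-1/p)$.
\end{enumerate}
\end{prop}

\begin{proof}[Proof of Theorem \ref{main thm} from Proposition \ref{main prop}]
Property (2) gives \eqref{eq:bounded} with $\delta=1/3$. For the first assertion take $D=\infty$ and $p=2$. For the second take $p$ so large that $(1-1/p)(D-1/p)>D-\eta$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{main prop}]
Put $q_k=2pk2^k$, so that
\begin{equation}\label{eq:budget}
\sum_{k\ge1}\frac{k}{q_k}=\frac1{2p}.
\end{equation}
For each $k\ge1$ fix pairwise disjoint $2^{k+1}$-gratings $\Theta_{k,u}$, indexed by all finite binary words $u$. Gratings with different $k$ may intersect. For $u\in\{0,1\}^\ell$, let $O_{k,u}$ be the set of words $w\in K^\ell$ such that
\begin{itemize}
\item $|w_{t,1}-u_t|<1$ for all $0\le t<\ell$, and
\item $w_{t,c}\in\Theta_{k,u}$ for more than $q_k$ pairs $(t,c)$ with $c\le k$.
\end{itemize}
This set is open, and it is empty when $q_k\ge k\ell$. We call $w\in K^\ell$ {\it admissible} if it lies in no $O_{k,u}$.

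We define lengths $\ell_i$ and compact sets $L_i\subset K^{\ell_i}$ by induction, forcing minimality as in \cite[Proposition 3.5]{LW00}. Start with $\ell_0=p$ and $L_0=K^p$. Given a nonempty $L_i$, choose a finite set $E_i\subset L_i$ which is $2^{-i}$-dense for the metric $\max_t\rho(w_t,w'_t)$. Let $P_i$ be the concatenation of all the words $ww'$ with $(w,w')\in E_i\times E_i$. It consists of $s_i=2|E_i|^2$ words of $L_i$. Choose $r_i\ge1$ with
\begin{equation}\label{eq:free}
\frac{s_i}{s_i+r_i}\le\frac{2^{-i-1}}{p},
\end{equation}
and set
$$
\ell_{i+1}=(s_i+r_i)\ell_i,\qquad L_{i+1}=\big\{w\in\{P_i\}\times L_i^{r_i}: w\text{ is admissible}\big\}.
$$
Lemma \ref{lem:wide} below, which for $L_{i+1}$ involves only the choices made so far, shows that $L_{i+1}\ne\emptyset$. So the induction continues.

Let $\Omega$ be the odometer of $(\ell_i)$. Let $X_i$ be the set of $(x,\omega)$ such that $x|_W\in L_i$ for every tile $W$ of level $i$ of $\omega$. These sets are nonempty, closed and invariant. They decrease, because every word of $L_{i+1}$ is a concatenation of words of $L_i$. We put $X=\bigcap_iX_i$ and check the three properties.

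\smallskip
(1) Let $z=(x,\omega)$ and $z'=(x',\omega')$ be in $X$, and fix $i$. Choose two adjacent tiles of level $i$ of $\omega'$ whose union $[a,a+2\ell_i)$ contains all $t$ with $|t|\le\ell_i/2$. On this union $x'$ is within $2^{-i}$ of a word $ww'$ with $w,w'\in E_i$. Every tile of level $i+1$ of $\omega$ carries a word of $x$ which begins with $P_i$. Hence $ww'$ occurs in $x$ on two adjacent tiles of level $i$ of $\omega$, starting at some position $b$. Since $\omega_i+b-a\equiv\omega'_i\pmod{\ell_i}$, we get
$$
d(T^{b-a}z,z')\le\max\{2^{-i},2^{-\ell_i/2}\}.
$$
Letting $i\to\infty$ shows that every orbit is dense.

\smallskip
(2) Fix $z=(x,\omega)$, $n$ and $k$. Choose $i\ge k$ with $\ell_i\ge n+2k$. The value of $\omega'_i$ divides the points $(y,\omega')$ of $B_{1/3}(z)$ into finitely many disjoint closed parts, and it is enough to bound the width of each nonempty part $B$. All points of $B$ have the same tiles of level $i$. Two adjacent ones, $W$ and $W'$, cover $[-k,n+k)$.

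Round the numbers $x_{t,1}$, $t\in W$, to the nearest element of $\{0,1\}$, breaking ties arbitrarily, and call the resulting word $u$. For $(y,\omega')\in B$ we have $|y_{t,1}-x_{t,1}|\le1/3$ for all $t$. Since $1/2+1/3<1$, the word $y|_W$ satisfies the first condition in the definition of $O_{k,u}$. It is admissible, so it violates the second. Thus at most $q_k$ of the numbers $y_{t,c}$ with $t\in W$ and $c\le k$ lie in $\Theta_{k,u}$. The same holds on $W'$ with another word $u'$.

By Lemma \ref{lem:grating}, there is a continuous map from $B$ to a complex of dimension at most $2q_k$ such that, on each fibre, the coordinates $y_{t,c}$ with $t\in W\cup W'$ and $c\le k$ vary by less than $2^{-k}$. The other coordinates and the odometer contribute at most $2^{-k}$ to $d_n$. So the fibres have $d_n$-diameter at most $2^{-k}$, which proves (2).

\smallskip
(3) Fix a positive integer $D'\le D$, and put
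$$
\beta=(1-1/p)(D'-1/p),\qquad \epsilon=2^{1-D'}.
$$
Sending a word to its periodic extension, together with $\omega=0$, maps $L_j$ continuously into $X_j$. This map does not decrease distances from $\max_t\rho(w_t,w'_t)$ to $d_{\ell_j}$. Hence Lemma \ref{lem:wide} gives, for $j\ge i$,
$$
\wdim_\epsilon(X_i,d_{\ell_j})\ge\wdim_\epsilon(X_j,d_{\ell_j})\ge\beta\ell_j.
$$
Letting $j\to\infty$ and using (W2), we obtain $\wdim_\epsilon(X_i,d_n)\ge\beta n$ for all $i$ and $n$. An open subset of $K^\Z\times\Omega$ which contains $X$ contains some $X_i$. By (W1) it follows that $\wdim_\epsilon(X,d_n)\ge\beta n$ for all $n$. Therefore $\mdim(X,T)\ge\beta$, and (3) follows since $D'$ was arbitrary.
\end{proof}

We still owe the lower bound for the sets $L_i$.

\begin{lem}\label{lem:wide}
Suppose that $L_0,\dots,L_i$ have been defined as above. Then $L_i\ne\emptyset$. For every positive integer $D'\le D$ we have, in the metric $\max_t\rho(w_t,w_t')$,
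$$
\wdim_{2^{1-D'}}(L_i)\ge(1-1/p)(D'-1/p)\ell_i.
$$
\end{lem}

\begin{proof}
Call $[0,\ell_i)$ the {\it free window} of level $i$. A free window of level $j+1$ splits into $s_j+r_j$ intervals of length $\ell_j$, and we call the last $r_j$ of them free windows of level $j$. Two free windows are either nested or disjoint. A {\it free site} is an element of a free window of level $0$. By \eqref{eq:free}, the proportion of free sites in any free window is at least $1-1/p$.

All words of $L_i$ have the same letters outside the free sites, dictated by the words $P_j$. By induction on $i$, a word with these letters belongs to $L_i$ if and only if its restriction to every free window of positive level is admissible. Put
$$
J=\{(t,c): t\text{ is a free site},\ c\le D'\},\qquad A=\{(t,1)\in J: p\mid t\}.
$$
The set $A$ is the sparse set of coordinates which we give up. Each free window of level $0$ contributes exactly one element to it. Consequently
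\begin{equation}\label{eq:rest}
|J\setminus A|\ge(1-1/p)(D'-1/p)\ell_i,
\end{equation}
and for each free window $W$ the set $A_W=\{(t,1)\in A:t\in W\}$ satisfies
\begin{equation}\label{eq:signal}
|A_W|\ge\frac{(1-1/p)|W|}{p}\ge\frac{|W|}{2p}.
\end{equation}

We identify $[0,1]^J$ with the set of words which have the dictated letters outside the free sites and satisfy $w_{t,c}=0$ when $t$ is free and $c>D'$. Let $L'=L_i\cap[0,1]^J$. On this cube the metric of the lemma is at least $2^{1-D'}\|\cdot\|_\infty$. In view of \eqref{eq:rest}, it suffices to show that $L'\ne\emptyset$ and $\wdim_1(L',\|\cdot\|_\infty)\ge|J\setminus A|$.

Suppose not. By (W1), $L'$ is covered by a finite, possibly empty, family $\mathcal V$ of open subsets of the cube of diameter less than $1$, with no point in more than $|J\setminus A|$ of them. We assign to each $V\in\mathcal V$ the set of short directions $J\setminus A$. The complement of $L'$ is covered by the open sets
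$$
U_{W,k,u}=\{w\in[0,1]^J: w|_W\in O_{k,u}\},
$$
where $W$ is a free window of positive level, $u\in\{0,1\}^{|W|}$ and $q_k<k|W|$. There are finitely many such triples. By the first condition in the definition of $O_{k,u}$, the set $U_{W,k,u}$ is short in all directions of $A_W$, and we assign $A_W$ to it.

We claim that this cover of the cube satisfies \eqref{eq:hall}, contrary to Lemma \ref{lem:key}. The members of $\mathcal V$ use only directions outside $A$, the other sets use only directions in $A$, and \eqref{eq:hall} holds within $\mathcal V$. So we need only consider a set $S$ of triples $(W,k,u)$ whose open sets have a common point $w$. Let $I$ be the union of their windows.

Call $(t,c)$ a {\it witness} of $(W,k,u)\in S$ if $t\in W$, $c\le k$ and $w_{t,c}\in\Theta_{k,u}$. Each triple has more than $q_k$ witnesses. Suppose that $(W,k,u)$ and $(W',k,u')$ share a witness. The gratings with the same $k$ are disjoint, so $u=u'$. Then $W$ and $W'$ have the same length and a common site, so $W=W'$. Hence distinct triples with the same $k$ have disjoint sets of witnesses, and $S$ contains at most $k|I|/q_k$ such triples. By \eqref{eq:budget},
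$$
|S|\le\sum_{k\ge1}\frac{k|I|}{q_k}=\frac{|I|}{2p}\le\Big|\bigcup_{(W,k,u)\in S}A_W\Big|.
$$
The last inequality is \eqref{eq:signal}, summed over the maximal windows occurring in $S$, which partition $I$. This proves the claim and the lemma.
\end{proof}

\section{Systems with finite-dimensional Bowen balls}\label{sec:finite}

In this section $(X,T)$ is any dynamical system with $\dim B_\delta(x)\le q$ for all $x$. Let $\Omega$ be the odometer with $\ell_i=(i+1)!$, so that $\omega\bmod m$ is defined for every $m\ge1$. Put $Z=X\times\Omega$ and $\hat T(x,\omega)=(Tx,\omega+1)$, and let $\mathcal M$ be the set of $\hat T$-invariant probability measures. For $g\in C(Z,\R)$ let
$$
\kappa(g)=\sup_{\mu\in\mathcal M}\mu(\{g=0\}).
$$
As in \cite[Section 6]{Lin99}, we obtain small boundaries from Baire's theorem.

\begin{prop}\label{prop:dense}
For every integer $\ell>q$, the functions $g$ with $\kappa(g)\le(q+1)/\ell$ are dense in $C(Z,\R)$.
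\end{prop}

\begin{proof}[Proof of Theorem \ref{second thm} from Proposition \ref{prop:dense}]
Suppose that $g_j\to g$ uniformly and $\mu_j\to\mu$ in $\mathcal M$. Then $\limsup_j\mu_j(\{g_j=0\})\le\mu(\{|g|\le\gamma\})$ for every $\gamma>0$. Since $\mathcal M$ is compact, $\kappa$ is upper semicontinuous. So the sets $\{\kappa<(q+2)/\ell\}$ are open and dense, and $\{\kappa=0\}$ is dense.

Given a point $z$ in an open set $U\subset Z$, we can thus find $g$ with $\kappa(g)=0$, $g(z)>0$ and $g<0$ outside $U$. Then $\{g>0\}$ is a neighbourhood of $z$ inside $U$ whose boundary is null for all $\mu\in\mathcal M$. Proposition \ref{prop:sbp} gives $\mdim(Z,\hat T)=0$. For the maximum metric on $Z$, the space $(X,d_n)$ is isometric to $X\times\{0\}$ with its Bowen metric. Hence $\mdim(X,T)=0$.
\end{proof}

To prove the proposition we fix some notation. Choose a continuous map $f=(f_1,\dots,f_M):X\to[0,1]^M$ and an integer $N$ such that
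\begin{equation}\label{eq:f}
\|f(x)-f(y)\|_\infty<2/N\quad\Longrightarrow\quad d(x,y)\le\delta.
\end{equation}
The rescaled distances to the points of a finite $\delta/3$-dense set will do. We also regard $f$ as a function on $Z$. Fix $\ell>q$, let $\Omega_0=\{\omega\equiv0\bmod\ell\}$ and $Z_0=X\times\Omega_0$, and let $\Sigma\subset\R^\ell$ be the set of vectors with at least $q+1$ zero coordinates.

\begin{proof}[Proof of Proposition \ref{prop:dense}]
The clopen sets $\hat T^tZ_0$, $0\le t<\ell$, partition $Z$. Hence the formula $G(z)=(g(\hat T^tz))_{0\le t<\ell}$ identifies $C(Z,\R)$ isometrically with $C(Z_0,\R^\ell)$.

Put $r=M\ell^2$, and split an infinite family of disjoint $N$-gratings into $r$ infinite subfamilies, with unions $H_1,\dots,H_r$. Starting from a given $G$, apply Lemma \ref{lem:step} below to these subfamilies in turn. It yields closed sets $Y_1,\dots,Y_r\subset Z_0$. Missing $\Sigma$ on a compact set is an open condition, so each perturbation can be taken small enough to preserve the effect of the earlier ones. We end with a map $G'$, as close to $G$ as we wish, which misses $\Sigma$ on $Y=Y_1\cup\dots\cup Y_r$.

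The sets $H_j$ are disjoint, so every $\mu\in\mathcal M$ satisfies
$$
\mu(Z_0\setminus Y)\le\frac1r\sum_{j=1}^r\sum_{c=1}^M\mu(f_c^{-1}H_j)\le\frac Mr=\frac1{\ell^2}.
$$
The vector $G'(z)$ has at most $q$ zero coordinates for $z\in Y$, and $\mu(Z_0)=1/\ell$. Therefore the function $g'$ corresponding to $G'$ satisfies
\[
\mu(\{g'=0\})=\int_{Z_0}\#\{t:G'_t(z)=0\}\,d\mu(z)\le\frac q\ell+\frac{\ell}{\ell^2}.\qedhere
\]
\end{proof}

\begin{lem}\label{lem:step}
Let $H$ be the union of an infinite family of disjoint $N$-gratings. For $G\in C(Z_0,\R^\ell)$ and $\gamma>0$, there are $G'\in C(Z_0,\R^\ell)$ and a closed set $Y\subset Z_0$ such that $\|G'-G\|_\infty\le\gamma$, $G'(Y)\cap\Sigma=\emptyset$, and
$$
\mu(Z_0\setminus Y)\le\sum_{c=1}^M\mu(f_c^{-1}H)\quad\text{for all }\mu\in\mathcal M.
$$
\end{lem}

\begin{proof}
Call a closed set $C\subset Z_0$ {\it good} if some map in $C(Z_0,\R^\ell)$ within $\gamma$ of $G$ misses $\Sigma$ on $C$. By Tietze's theorem it is enough to define such a map on $C$. Hence a finite disjoint union of good sets is good.

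Each set $B_\delta(x)\times\Omega_0$ is good. Indeed, it has dimension at most $q$, so on it $G$ is approximated by maps which factor through a piecewise linear map on a complex of dimension at most $q$. In general position such a map misses $\Sigma$, which is a finite union of subspaces of codimension $q+1$.

Write $B^L(x)=\{y:d(T^tx,T^ty)\le\delta\text{ for }|t|\le L\}$. We claim that for some $L$ all the sets $B^L(x)\times\Omega_0$ are good. Otherwise choose for each $L$ a point $x_L$ where this fails, and pass to a subsequence converging to $x$. Take $G_x$ within $\gamma$ of $G$ which misses $\Sigma$ on $B_\delta(x)\times\Omega_0$. There are points $z_L\in B^L(x_L)\times\Omega_0$ with $G_x(z_L)\in\Sigma$. Any limit point of them lies in $B_\delta(x)\times\Omega_0$ and is mapped into $\Sigma$, a contradiction.

Fix such an $L$ and an integer $m>2L$. Pick distinct gratings $\Theta_b$, $b\in\Z/m\Z$, from the given family, and set
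$$
Y=\{(x,\omega)\in Z_0: f_c(T^tx)\notin\Theta_{\omega\bmod m}\text{ for all }|t|\le L,\ 1\le c\le M\}.
$$
This closed set splits into finitely many disjoint closed parts, according to $b=\omega\bmod m$ and to the components of $[0,1]\setminus\Theta_b$ which contain the numbers $f_c(T^tx)$. By \eqref{eq:f}, each part lies in some $B^L(x)\times\Omega_0$. So $Y$ is good, and this gives $G'$.

Finally, by the invariance of $\mu$,
\begin{align*}
\mu(Z_0\setminus Y)&\le\sum_{b,c}\sum_{|t|\le L}\mu\big(\{\omega\equiv b\bmod m,\ f_c(T^tx)\in\Theta_b\}\big)\\
&=\sum_{b,c}\sum_{|t|\le L}\mu\big(\{\omega\equiv b+t\bmod m,\ f_c(x)\in\Theta_b\}\big)\\
&\le\sum_{b,c}\mu(f_c^{-1}\Theta_b)\le\sum_c\mu(f_c^{-1}H).
\end{align*}
In the last line we used that the residues $b+t$, $|t|\le L$, are distinct, and then that the gratings are disjoint.
\end{proof}

\section{Remarks and problems}\label{sec:remark}

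By Theorem \ref{second thm}, the Bowen balls of the systems in Theorem \ref{main thm} do not have bounded dimension. The proof of Theorem \ref{second thm} needs the uniform bound $q$ in order to choose $\ell$. One intermediate case is therefore left open.

\begin{prob}
Suppose that for some $\delta>0$ every Bowen ball $B_\delta(x)$ is finite-dimensional. Is $\mdim(X,T)=0$?
\end{prob}

Our examples are cut out by constraints of unbounded range and unbounded precision. The geometric systems for which local mean dimension was introduced are defined by local equations, and we do not know the answer to Problem \ref{prob} for their simplest discrete models.

\begin{prob}
Let $P\subset[0,1]^D\times[0,1]^D$ be a compact semialgebraic set, and suppose that
$$
X=\{x\in([0,1]^D)^\Z:(x_t,x_{t+1})\in P\text{ for all }t\in\Z\}
$$
is nonempty. Is $\mloc(X,\sigma)=\mdim(X,\sigma)$?
\end{prob}

\end{document}
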